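\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}

\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Iitaka dimension for Schubert cycles on $G(2,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lehmann's formula for the Iitaka dimension of a Schubert
class on a Grassmannian of lines. The upper bounds come from counting parameters.
The geometry needed is one tangent space computation and one elementary argument
with cones; no rigidity or classification theorem is quoted.
\end{abstract}

\maketitle

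\section{Introduction}

Let $X$ be a complex projective variety and let $\alpha$ be the numerical class of
an effective cycle of codimension $c>0$. The mobility count $\mc(\alpha)$ is the
largest $b$ such that $b$ general points of $X$ lie on an effective cycle of class
$\alpha$. Lehmann \cite{Leh19} measures its growth along the ray of $\alpha$ by the
Iitaka dimension
\[
\kappa(\alpha)=c\cdot\sup\Big\{\theta\geq 0 \;\Big|\;
\limsup_{m\to\infty}\frac{\mc(m\alpha)}{m^{\theta}}>0\Big\},
\]
and computes this invariant for the Schubert classes $\sigma_{r,s}$ on the
Grassmannian $G(2,n)$ of lines in $\PP^{n-1}$. Our purpose is to give a simpler
proof of his theorem.

\begin{thrm}[\cite{Leh19} Theorem 1.8]\label{main}
Let $n-2\geq r\geq s\geq 0$ with $r\geq 1$. On $G(2,n)$ we have:
\begin{enumerate}
\item $\kappa(\sigma_{1,0})=2(n-2)$.
\item $\kappa(\sigma_{r,0})=n-2$ for $2\leq r\leq n-2$.
\item $\kappa(\sigma_{r,r-1})=2r$ for $2\leq r\leq n-2$.
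\item $\kappa(\sigma_{r,s})=r+s$ if $s\geq 1$ and $r\neq s+1$.
\end{enumerate}
\end{thrm}

In each case we show that $\mc(m\sigma_{r,s})$ lies between two positive constant
multiples of $m^{\kappa(\sigma_{r,s})/(r+s)}$.

\subsection{The argument}

The proof in \cite{Leh19} draws on four substantial results: Bryant's description
of the cycles in multiples of $\sigma_{n-2,s}$ \cite[Theorem 5]{Bry05}, which
starts two separate reconstruction arguments; B.~Segre's classification of
varieties with many lines \cite{Seg48}; the multi rigidity of $\sigma_{r,r}$; and
the bound for mobility counts on projective space in \cite[Theorem 5.12]{Leh16},
transferred to incidence problems by \cite[Lemma 2.6]{Leh19}. We use none of them.

All our upper bounds come from the fact that a $p$-parameter family of proper
subvarieties passes through at most $p$ general points. The cycles themselves may
have too many parameters, so we enlarge them. A variety of dimension $d$ and
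degree $m$ lies in a closed set of dimension less than $e$ which is determined by
$O(m^{e/(e-d)})$ of its points (Lemma \ref{closure}). This accounts for the
exponents in (2) and (3).

It remains to describe the irreducible cycles, and a rough description is enough.
For $r\geq s+2$, a dimension count in one conormal space finds a distinguished
point on each line (Lemma \ref{focal}). This treats $s=0$ and $s>0$ together, with
no induction. For $r=s+1$, we ask whether the cone of lines through a point meets
all the other lines; either answer suffices (Lemma \ref{scroll}).

\subsection{Earlier work}

From \cite{Leh19} we keep the translation of (2) and (3) into incidence problems,
and the idea of proving lower bounds inside a linear section. Deducing constraints
on tangent spaces from the vanishing of intersection numbers is the method of
Walters \cite{Wal97} and Bryant \cite{Bry05}; see \cite{Hon07}, \cite{RT12},
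\cite{CR13} for the resulting rigidity theory. Recovering a projective variety from
conormal vectors of rank one appears in \cite[Chapter 4]{GKZ94} and \cite{KM21}
(see also \cite{Pra26}), and our distinguished points are classical focal points,
as in \cite{MT01}. Lemma \ref{scroll} is a weak form of Segre's theorem, and its
use of the second fundamental form is standard. The enlargement in Lemma
\ref{closure} is a projective version of the finite degree Zariski closure of Nie
and Wang \cite{NW15}.

\section{Background}

We work over $\CC$, and varieties are irreducible. Set $N=n-2$, $\PP=\PP^{N+1}$
and $G=G(2,n)$, so that $\dim G=2N$. Grassmannians carry their Pl\"ucker
embeddings. Implied constants never depend on $m$.

\subsection{Schubert classes}

The class $\sigma_{r,s}$ is represented by the lines which meet $\PP^{N-r}$ and lie
in $\PP^{N+1-s}$, for a fixed flag $\PP^{N-r}\subset\PP^{N+1-s}$. It has
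codimension $r+s$. We need three standard facts \cite[Chapters 1 and 4]{EH16}. The
class of a subvariety of $G$ is a non-negative integer combination of Schubert
classes. A subvariety meets a general translate of another if and only if the
product of their classes is non-zero. Finally,
\begin{equation}\label{product}
\sigma_{r,s}\cdot\sigma_{a,b}\neq 0
\quad\Longleftrightarrow\quad r+b\leq N \text{ and } s+a\leq N.
\end{equation}

\subsection{Hilbert functions}

For a closed subset $W$ of a projective space and $t\geq 1$, let $h_W(t)$ be the
dimension of the linear span of the affine cone over the $t$-th Veronese image of
$W$. Then
\begin{align}
h_W(t)&\geq \tbinom{t+e}{e} &&\text{if }\dim W\geq e,\label{hlower}\\
h_W(t)&\leq mt^d+d &&\text{if $W$ is a variety of dimension $d$ and degree $m$.}
\label{hupper}
\end{align}
The first bound follows from Noether normalization. For the second (compare
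\cite{Som97}), the Veronese image has degree $mt^d$, and the degree of a variety
exceeds its codimension in its span \cite[Corollary 18.12]{Har92}.

\subsection{Cones}

Let $D\subset\PP$ be closed of positive dimension. Its \emph{vertex} is the set of
points $x$ such that $D$ is a union of lines through $x$. This is a linear subspace
contained in $D$, possibly empty: if $\widehat D$ is the affine cone, it is the
projectivization of $\{v \mid \widehat D+\CC v=\widehat D\}$.

\section{Counting parameters}

\subsection{Covering families}

\begin{defn}
A collection of subsets of $G$ is \emph{covered with $p$ parameters} if there are a
finite type scheme $S$ with $\dim S\leq p$ and a constructible set
$R\subset S\times G$ such that all fibers $R_u$ have dimension less than $2N$ and
every set in the collection is contained in some $R_u$.
\end{defn}

\begin{exmple}\label{special}
Call $V\subset G$ \emph{special} if there is a codimension $2$ intersection
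$B\subset\PP$ of a hyperplane and a quadric which meets every line of $V$. The
quadric may be a double hyperplane, so $B$ may be linear. The lines meeting $B$
form a proper closed subset of $G$. Hence the special subvarieties are covered with
$O(1)$ parameters.
\end{exmple}

\begin{lem}\label{count}
Let $\sigma$ be a Schubert class of positive codimension and let $\theta\geq 1$.
Suppose that for every $m$ the subvarieties of class $m\sigma$ are covered with
$Cm^\theta$ parameters. Then $\mc(m\sigma)\leq Cm^\theta$ for every $m$.
\end{lem}

\begin{proof}
Schubert coefficients are non-negative, so an effective cycle of class $m\sigma$ is
a sum of subvarieties of classes $m_i\sigma$ with $\sum m_i=m$. For each partition
of $m$, take the product of the parameter spaces and the union of the fibers. The
disjoint union over all partitions covers the supports of these cycles with
$p=Cm^\theta$ parameters, because $\sum m_i^\theta\leq m^\theta$. The $b$-tuples
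lying in a common fiber form a subset of $G^b$ of dimension at most $p+b(2N-1)$.
It is not dense when $b>p$.
\end{proof}

\begin{lem}\label{closure}
Let $X$ be an embedded projective variety and let $0\leq d<e$. For each $m$ there
are a variety $S$ of dimension $O(m^{e/(e-d)})$ and a constructible set
$B\subset S\times X$, with closed fibers of dimension less than $e$, such that
every subvariety $W\subset X$ of dimension $d$ and degree $m$ lies in a fiber.
\end{lem}

\begin{proof}
Let $t$ be the least integer with $t^{e-d}\geq e!\,(d+1)m$ and $t\geq 1$, and put
$h=mt^d+d$. Then
\[
h\leq t^e/e!<\tbinom{t+e}{e},\qquad h=O(m^{e/(e-d)}).
\]
Let $\nu$ be the $t$-th Veronese map and $S=X^h$. For $u=(x_1,\dots,x_h)$ set
\[
B_u=\{x\in X\mid \nu(x)\text{ lies in the span of }\nu(x_1),\dots,\nu(x_h)\}.
\]
This condition is constructible in $(u,x)$ and closed in $x$. Since
$h_{B_u}(t)\leq h$, the bound \eqref{hlower} gives $\dim B_u<e$. By \eqref{hupper},
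the span of $\nu(W)$ is generated by $h$ of its points. Thus $W\subset B_u$ for
some $u$.
\end{proof}

\subsection{Two incidence correspondences}\label{incidence}

In this subsection $\sigma$ is $\sigma_{r,0}$ or $\sigma_{r,r-1}$, where
$2\leq r\leq N$. We attach to it a Grassmannian $X$, an incidence relation between
$\Lambda\in X$ and $\ell\in G$, and two integers:
\[
\begin{array}{c|c|c|c|c}
\sigma & X & \text{incidence} & e & d\\ \hline
\sigma_{r,0} & \PP & \Lambda\in\ell & N & N-r\\
\sigma_{r,r-1} & G(n-r,n) & \ell\subset\Lambda & 2r & 1
\end{array}
\]
In both rows $c=e-d$ is the codimension of $\sigma$. The incidence variety
$I\subset X\times G$ has codimension $e$ and is a Grassmann bundle over each
factor. Write $G_\Lambda$ for the set of lines incident to $\Lambda$. For a closed
set $W\subset X$ put $\Phi(W)=\bigcup_{\Lambda\in W}G_\Lambda$. This is closed,
irreducible if $W$ is, and
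\begin{equation}\label{dimphi}
\dim\Phi(W)\leq \dim W+2N-e.
\end{equation}

\begin{lem}\label{class}
If $W\subset X$ is a subvariety of dimension $d$, then
$[\Phi(W)]=\deg(W)\,\sigma$.
\end{lem}

\begin{proof}
For $\Lambda\neq\Lambda'$, the set $G_\Lambda\cap G_{\Lambda'}$ is empty or has
codimension greater than $d$ in $G_\Lambda$. Indeed, the codimension is $N$ in the
first row and at least $2$ in the second. So for $\Lambda\in W$, a general line of
$G_\Lambda$ is incident to no other point of $W$, and $I|_W\to\Phi(W)$ is
birational. Therefore $[\Phi(W)]$ is obtained from $[W]$ by pulling back to $I$ and
pushing forward to $G$. Now $[W]=\deg(W)[L]$ for a $d$-dimensional linear space
$L\subset X$ (a pencil, in the second row), and $\Phi(L)$ is a Schubert variety of
class $\sigma$.
\end{proof}

\begin{prop}\label{bounds}
With this notation:
\begin{enumerate}
\item The subvarieties $V\subset G$ of class $m\sigma$ which are contained in
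$\Phi(W)$ for some subvariety $W$ of dimension at most $d$ are covered with
$O(m^{e/c})$ parameters.
\item There is a constant $C>0$ such that $\mc(m\sigma)\geq Cm^{e/c}$ for all $m$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $\dim V=2N-e+d$, the bound \eqref{dimphi} forces $\dim W=d$ and
$V=\Phi(W)$. Then $\deg W=m$ by Lemma \ref{class}. So $V$ lies in one of the sets
$\Phi(B_u)$, with $B_u$ as in Lemma \ref{closure}. These have dimension less than
$2N$ by \eqref{dimphi}.

(2) Let $Y\subset X$ be a general linear section of dimension $e$. It is
irreducible, and it meets every fiber of $I\to G$ because these fibers have
codimension $e$ in $X$. Thus the irreducible variety $I|_Y$ surjects onto both $Y$
and $G$. It follows that $b$ general lines are incident to $b$ general points
$y_1,\dots,y_b$ of $Y$.

Choose linear forms $x_0,\dots,x_e$ without common zero on $Y$; they define a
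finite surjection $Y\to\PP^e$. Take $b=\binom{t+e}{e}$. Then $x_0(y_i)\neq 0$, and
forms of degree $t$ in $x_0,\dots,x_e$ can take arbitrary values at the $y_i$. So
we can choose such forms $g_1,\dots,g_c$ for which
\[
x_1^{t+1}-x_0g_1,\quad\dots,\quad x_c^{t+1}-x_0g_c
\]
vanish at every $y_i$. Together with the $d+1$ linear forms
$x_0,x_{c+1},\dots,x_e$, these have no common zero on $Y$. They therefore cut out
on $Y$ an effective $d$-cycle of degree $(t+1)^c\deg Y$ containing the $y_i$.
Applying $\Phi$ to its components gives
\[
\mc\big((t+1)^c\deg(Y)\,\sigma\big)\geq\tbinom{t+e}{e}.
\]
As $\mc(m\sigma)$ is positive and non-decreasing in $m$, this proves (2).
\end{proof}

\section{Grassmannians of lines}

Fix a subvariety $V\subset G$ whose class is a multiple of $\sigma_{r,s}$, with
$r\geq 1$. Let
\[
F=\{(x,\ell)\in\PP\times V\mid x\in\ell\}
\]
be its universal line and let $Z\subset\PP$ be the image of $F$. For $x\in Z$, let
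$D_x$ be the union of the lines of $V$ through $x$.

Multiplying $[V]$ by the classes $\sigma_{a,0}$ and using \eqref{product}, we see
that $Z$ meets a general $\PP^j$ exactly when $j\geq s$. Hence
\[
\dim Z=N+1-s,\qquad D_x\text{ has pure dimension }N+1-r\text{ for general }x\in Z,
\]
where the second statement follows from $\dim F=2N+1-r-s$. Multiplying by
$\sigma_{N+1-r,N+1-r}$ shows that
\begin{equation}\label{nolines}
\text{a general }\PP^r\subset\PP\text{ contains no line of }V.
\end{equation}

\begin{lem}\label{vertex}
If $s\geq 1$ and every line of $V$ meets the vertex of $Z$, then $V$ is special.
\end{lem}

\begin{proof}
The vertex is a linear space contained in $Z\neq\PP$. If it has codimension at
least $2$, we are done. Otherwise $Z$ is a hyperplane, and every line of $V$ meets
any given hyperplane of $Z$.
\end{proof}

\subsection{The classes $\sigma_{r,s}$ with $r\geq s+2$}

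\begin{lem}\label{focal}
If $r\geq s+2$, then every line of $V$ meets a fixed subvariety $Q$ of the vertex
of $Z$ with $\dim Q\leq N-r$.
\end{lem}

\begin{proof}
Let $\ell=\PP(U)$ be a smooth point of $V$. Put $E=\CC^n/U$ and
$T=T_\ell V\subset\Hom(U,E)$. For a point $x\in\ell$, represented by a vector of
$U$, put $T(x)=\{\varphi(x)\mid\varphi\in T\}\subset E$. The preimage of $T(x)$ in
$\CC^n$ defines a linear space $L(x,\ell)\supset\ell$ of dimension $\dim T(x)+1$.
The image of the differential of $F\to\PP$ at $(x,\ell)$ is the tangent space to
$L(x,\ell)$. Now take $\ell$ general. By generic smoothness, $\dim T(x)=N-s$ for
all but finitely many $x\in\ell$.

We claim that $\dim T(x)\leq N-r$ for some $x\in\ell$. Let $A\subset\Hom(E,U)$ be
the annihilator of $T$ under the trace pairing, so $\dim A=r+s$. A subspace
$K\subset E$ of dimension $r-1$ determines a $\PP^r$ containing $\ell$. The variety
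of lines in this $\PP^r$ has tangent space $\Hom(U,K)$ at $\ell$. If it were
transverse to $V$ at $\ell$, then all its nearby translates would meet $V$,
contrary to \eqref{nolines}. So $T+\Hom(U,K)\neq\Hom(U,E)$. In other words,
\emph{every $K$ is killed by a non-zero element of $A$.}

An element of rank $\rho$ imposes $\rho(r-1)$ conditions on $K$. The elements of
rank $2$ cannot kill a general $K$, since $\dim\PP(A)=r+s-1<2(r-1)$. Thus the
elements of rank $1$ form a subset of $\PP(A)$ of dimension at least $r-1$. Those
with image $x$ are the $\lambda\otimes x$ with $\lambda\in E^*$ vanishing on
$T(x)$, and they form a projective space of dimension $N-1-\dim T(x)$. The points
$x$ with $\dim T(x)=N-s$ together contribute a set of dimension at most $s<r-1$.
So one of the finitely many remaining points has $N-1-\dim T(x)\geq r-1$. This
proves the claim.

Over the smooth locus of $V$, the condition $\dim T(x)\leq N-r$ defines a closed
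subset of $F$. By the claim it has an irreducible component $F'$ dominating $V$.
Let $Q$ be the closure of the image of $F'$ in $\PP$. Every line of $V$ meets $Q$.
For general $(x,\ell)\in F'$, the embedded tangent space of $Q$ at $x$ is contained
in $L(x,\ell)$, so $\dim Q\leq N-r+1$. If equality held, this tangent space would
equal $L(x,\ell)$, and $\ell$ would be tangent to $Q$ at $x$. Counting tangent
lines would give
\[
2N-r-s=\dim V\leq \dim F'\leq 2\dim Q-1=2N-2r+1,
\]
contrary to $r\geq s+2$. Hence $\dim Q\leq N-r$.

Finally, a general fiber of $F'\to Q$ has dimension at least
$\dim V-(N-r)=N-s$. For general $x\in Q$ we therefore have
$\dim D_x\geq N+1-s$, that is, $D_x=Z$. So $Q$ lies in the vertex of $Z$.
\end{proof}

\begin{rmk}
The variety $Q$ need not be linear, even when $Z$ is non-degenerate and $s\geq 1$.
Take a rank $3$ quadric $Z\subset\PP^6$ and a smooth quadric surface $Q$ in its
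vertex. The lines of $Z$ meeting $Q$ represent a multiple of $\sigma_{3,1}$, and no
plane meets them all. Thus \cite[Lemma 6.10]{Leh19} needs a small adjustment, which
does not affect Theorem \ref{main}.
\end{rmk}

\subsection{The classes $\sigma_{r,r-1}$}

\begin{lem}\label{scroll}
If $r=s+1\geq 2$, then either $V$ is special or $V\subset\Phi(W)$ for a subvariety
$W\subset G(n-r,n)$ of dimension at most $1$.
\end{lem}

\begin{proof}
Here $D_x$ has pure codimension $1$ in $Z$ for general $x$. Fix a general point
$w\in Z$.

\emph{Suppose that $D_w$ meets every line of $V$.} We show that $V$ is special. If
$s\geq 2$, this holds because $D_w$ lies in the embedded tangent space of $Z$ at
$w$, which has codimension $s$. If $Z$ is a hyperplane, it holds by Lemma
\ref{vertex}. Otherwise $Z$ is a non-linear hypersurface. In affine coordinates
centered at $w$, expand its equation into homogeneous parts as $f_1+f_2+\cdots$.
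The restriction of $f_2$ to $\{f_1=0\}$ represents the differential of the Gauss
map at $w$. It is non-zero, since the Gauss map is non-constant and $w$ is general.
So $\{f_1=f_2=0\}$ has codimension $2$, and it contains $D_w$.

\emph{Suppose that $D_w$ misses some line of $V$.} Then it misses a general line
$\ell$ of $V$. The closed set $Z_\ell=\bigcup_{x\in\ell}D_x$ does not contain $w$,
so $\dim Z_\ell<\dim Z$. For general $x\in\ell$, the set $D_x$ is therefore a union
of irreducible components of $Z_\ell$. There are only finitely many such unions, so
$D_x$ is constant on a dense open subset of $\ell$.

Thus the constructible condition $D_x=D_y$ holds on a dense open subset of the
irreducible variety $F\times_VF$ of triples $(x,y,\ell)$. For general $x\in Z$,
this open set is dense in the fiber over $x$. Hence $D_y=D_x$ for all $y$ in a
dense subset of $D_x$. Each such $y$ is in the vertex of $D_x$, because it is in
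the vertex of $D_y$. So $D_x$ equals its vertex and is a linear space, of dimension
$N+1-r$.

We obtain a rational map $Z\dashrightarrow G(n-r,n)$, $x\mapsto D_x$, which is
constant on a dense subset of each general $D_x$. The closure $W$ of its image has
dimension at most $1$. A general line of $V$ passes through a general point
$x\in Z$ and lies in $D_x$, so $V\subset\Phi(W)$.
\end{proof}

\subsection{Iitaka dimensions}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The effective cycles of class $m\sigma_{1,0}$ are the members of
$|\mathcal{O}_G(m)|$. So $\mc(m\sigma_{1,0})=h^0(G,\mathcal{O}_G(m))-1$, which has
order $m^{2N}$.

(2) and (3). Use the notation of Section \ref{incidence}. By Lemma \ref{focal} in
case (2) and Lemma \ref{scroll} in case (3), a subvariety of class $m\sigma$ is
special or lies in $\Phi(W)$ for a subvariety $W$ of dimension at most $d$. By
Example \ref{special} and Proposition \ref{bounds}(1), all these subvarieties are
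covered with $O(m^{e/c})$ parameters. Lemma \ref{count} gives
$\mc(m\sigma)=O(m^{e/c})$, and Proposition \ref{bounds}(2) is the matching lower
bound. Hence $\kappa(\sigma)=e$, which is $n-2$ in case (2) and $2r$ in case (3).

(4) Let $V$ be a subvariety of class $m\sigma_{r,s}$. Every line of $V$ meets the
vertex of $Z$. For $r\geq s+2$ this is Lemma \ref{focal}. For $r=s$ we have
$\dim D_x=\dim Z$ for general $x$, so $Z$ is its own vertex. By Lemma \ref{vertex},
$V$ is special. Example \ref{special} and Lemma \ref{count} with $\theta=1$ now
give $\mc(m\sigma_{r,s})=O(m)$. Conversely, any $m$ lines lie on a sum of $m$
translates of a Schubert variety. Hence $\kappa(\sigma_{r,s})=r+s$.
\end{proof}

\begin{rmk}
We have not treated the results of \cite{Leh19} on contracted classes. They are
independent of Theorem \ref{main}, and one of them fails as stated. On
$\PP^2\times\PP^7$ let $\alpha$ be the product of the two hyperplane classes. As in
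\cite[Example 1.10]{Leh19}, each component of an effective cycle of class $m\alpha$
is the product of a curve and a hypersurface, of degrees $m_1$ and $m_2$ say, and
has class $m_1m_2\alpha$. The largest number of very general points on such a
product is
\[
\min\left\{\tbinom{m_1+2}{2},\tbinom{m_2+7}{7}\right\}-1
=O\big((m_1m_2)^{14/9}\big),
\]
and this order is attained for $(m_1,m_2)=(t^7,t^2)$. Summing over components gives
$\kappa(\alpha)=28/9$. This exceeds the bound $3$ given by
\cite[Theorem 5.6]{Leh19} for the first projection. It is also not an integer,
contrary to \cite[Conjecture 1.2]{Leh19}.
\end{rmk}

\end{document}
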